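# Generation of arbitrary nonground-state condensates by weak modulation of the scattering length

Claude

*Autonomous unpublished manuscript*

**Abstract.** The states that can be generated by a spatially uniform modulation of the scattering length are determined from the full three-dimensional Gross-Pitaevskii equation, without a two-mode approximation. The interaction is ramped down from any repulsive value and then modulated around zero with an arbitrarily small amplitude. In every static harmonic trap, this produces any state having the symmetry of the trap, with a population arbitrarily close to one. In a generic static trap it produces every state, including vortex modes. In the remaining traps of quadratic growth, every state is produced once a trap modulation of arbitrarily small time integral is added. The proof shows that the condensate can use its own density to imprint on itself any phase allowed by symmetry.

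## 1. Origin of the control problem

At zero temperature, the wave function of a trapped condensate obeys the equation

$$
i\partial_t\psi=\left[H+V(x,t)+g(t)|\psi|^2\right]\psi,\qquad H=-\tfrac12\Delta+U(x),\qquad x\in\mathbb R^3. \tag{1}
$$

Here $\hbar=m=1$ and $\|\psi\|=1$, and the coupling $g=4\pi Na_s$ is tuned by a Feshbach resonance. Throughout, the trap $U$ is smooth, its derivatives of order two and higher are bounded, and $U\ge c|x|^2-C$ with $c>0$. For $g\ge0$, the positive ground state is denoted by $\varphi_g$. The energy is shifted so that $H\varphi_0=0$.

The isometries preserving $U$ form a compact group $G$, and we place the origin at a fixed point of it. Functions invariant under $G$ will be called *symmetric*, and $\Pi$ is the orthogonal projector onto them. The population of a normalized state $f$, for example a coherent mode, is $p_f=|\langle f|\psi\rangle|^2$. If $V=0$, a solution starting from the ground state remains symmetric, so that

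$$
p_f\le\|\Pi f\|^2 . \tag{2}
$$

Resonant generation of coherent modes was proposed in Ref. [1]. Ramos et al. [2] treated modulation of the scattering length and suggested that an asymmetric trap might make vortex modes accessible. Yukalov and Bagnato [3] combined the two kinds of modulation. These treatments use averaged two-mode equations. Experimentally, the scattering length has been tuned through zero and modulated to excite a collective mode [4]. Interaction ramps joining Thomas-Fermi ground states are known [5], and one-dimensional mode transfers have been optimized numerically with a space-dependent coupling $g(x,t)$ [6].

Rigorous controllability results use the potential as the control [7-10]. In particular, Nersesyan [9] proved approximate controllability in Sobolev norms, in any time, between nowhere vanishing states on a torus and between all normalized states on a circle. He uses several potentials of unrestricted amplitude. These methods start from the imprinting of prescribed phases. The control $g(t)$ has no spatial profile, and it imprints only a multiple of the current density, so they do not apply to it directly.

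We show that the bound (2) is nevertheless sharp. A *protocol* starts from $\varphi_{g_0}$, with any $g_0\ge0$. It ramps $g$ to zero, and then applies a piecewise constant modulation with $|g(t)|\le\delta$. We say that $f$ *can be generated* if, for all $\varepsilon,\delta>0$, there is a protocol along which the solution stays smooth and ends with $p_f>1-\varepsilon$.

**Main result.** *Let $f\in L^2(\mathbb R^3)$ be normalized.*

**(a)** *In a harmonic trap with arbitrary frequencies, every symmetric $f$ can be generated with $V\equiv0$.*

**(b)** *The same holds in any trap for which $H$ has simple spectrum on symmetric functions, with real eigenfunctions $\chi_n$ satisfying*

$$
\gamma_n\equiv\int\varphi_0^3\chi_n\,dx\neq0\quad\text{for all } n. \tag{3}
$$

*For any $U$, there is a dense $G_\delta$ set of real Schwartz functions $W$ such that the trap $U+W$ satisfies these conditions and has no symmetry. In such a trap every $f$ can be generated with $V\equiv0$.*

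**(c)** *In any trap and for any $\beta>0$, every $f$ can be generated with $\int\sup_x|V(x,t)|\,dt<\beta$.*

*In cases (a) and (b), the supremum of $p_f$ over all protocols is therefore $\|\Pi f\|^2$ for every $f$. In all cases the modulation stage can be made to last at most $C/\delta$ for $\delta\le1$, with $C$ independent of $\delta$.*

## 2. Kick representation

We use the following standard facts. The norms $\|(1+H)^k\psi\|$ generate the topology of the Schwartz space $\mathcal S$, and the domain $D(H)$ is an algebra [11]. For bounded $g$, Eq. (1) is locally well posed in the energy space $\Sigma=D(H^{1/2})$, with continuous dependence on the initial state, and Schwartz regularity persists while the $\Sigma$ norm is bounded [12].

Consider three *elementary operations*:

- a flight $e^{-itH}$, with $t$ of either sign;
- an interaction kick $\psi\mapsto e^{-i\theta|\psi|^2}\psi$, with $\theta$ real;
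- a trap kick $e^{-iv}$, with real $v\in C_c^\infty$, whose area is $\sup|v|$.

Any finite sequence of these, applied to $\varphi_0$, can be reproduced by Eq. (1) with arbitrary accuracy. Indeed, for $V=0$ the function $z=e^{itH}\psi$ satisfies

$$
i\dot z=g(t)N_t(z),\qquad N_t(z)=e^{itH}\left(|e^{-itH}z|^2e^{-itH}z\right). \tag{4}
$$

The sequence is a product of kicks conjugated by flights, followed by one last flight. A conjugated interaction kick solves $i\,dz/ds=\pm N_{t_0}(z)$ for $0\le s\le|\theta|$, and its trajectory is compact in $D(H)$.

Since the spectrum is discrete, $e^{itH}$ is almost periodic, uniformly on compact subsets of $D(H)$. So for any $\eta>0$ there are $T_1,T_2>0$ such that each time interval of length $T_1$ contains one of length $T_2$ on which $\|N_t-N_{t_0}\|_{D(H)}\le\eta$ along this trajectory. We put $g=\pm\delta$ on these subintervals and $g=0$ elsewhere, until $s=\int|g|\,dt$ reaches $|\theta|$.

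The maps $N_t$ are Lipschitz on bounded subsets of $D(H)$, uniformly in $t$. Gronwall's inequality in the variable $s$ shows that the solution exists and has error at most $C(\eta+\text{incoming error})$, with $C$ independent of $\eta$ and $\delta$. The time spent is at most $T_1(1+|\theta|/T_2\delta)$. A trap kick is treated in the same way, with $V=\delta v$. The last flight is reproduced by waiting a bounded time, again by almost periodicity. The total duration is $O(1/\delta)$.

Next we construct more general kicks. Let $\rho=|\psi|^2$, and let $F[\rho]$ be the integral of a polynomial in $\rho$ and its derivatives, without constant or linear terms. Its gradient is $S_F=\delta F/\delta\rho$, and the linearization $L_F$ of $S_F$ is a symmetric differential operator. Define

$$
K_F\psi=e^{-iS_F[\rho]}\psi,\qquad F*F'=\int\rho\,\nabla S_F\cdot\nabla S_{F'}\,dx. \tag{5}
$$

Then $K_FK_{F'}=K_{F+F'}$, and

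$$
S_{F*F'}=\nabla S_F\cdot\nabla S_{F'}-L_F\nabla\!\cdot(\rho\nabla S_{F'})-L_{F'}\nabla\!\cdot(\rho\nabla S_F). \tag{6}
$$

The interaction kicks are $K_{\theta Q}$, where $Q=\frac12\int\rho^2dx$. Let $\Gamma$ be the group generated by them and by the flights. Let $\mathcal A$ be the smallest real linear space containing $Q$ and closed under $*$.

The product $*$ is the scalar product of gradients in Otto's metric [13], and it plays the role of the symmetric product in mechanical control theory [14]. The functional $Q*Q$ is familiar from the averaging of strong nonlinearity management [15]. The following limit is a density-dependent version of a limit of Duca and Nersesyan [7]:

$$
\lim_{\eta\to0}K_{-F/\eta}\,e^{-i\sigma\eta^2H}K_{F/\eta}\,\psi=K_{\sigma F*F/2}\,\psi\quad\text{in }\mathcal S,\qquad\sigma=\pm1. \tag{7}
$$

To prove it, freeze $S=S_F[\rho]$ and put $w(s)=e^{iS/\eta}e^{-i\sigma s\eta^2H}e^{-iS/\eta}\psi$. Then

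$$
i\partial_sw=\sigma\left[\tfrac12(i\eta\nabla+\nabla S)^2+\eta^2U\right]w.
$$

The commutators of this generator with $x$ and $\nabla$ are combinations of $1$, $x$ and $\nabla$, whose coefficients are bounded with all derivatives, uniformly for $\eta\le1$. By Gronwall's inequality, $w$ is bounded in $\mathcal S$ for $0\le s\le1$. Hence $w=e^{-i\sigma s|\nabla S|^2/2}\psi+O(\eta)$, and the continuity equation gives

$$
|w(1)|^2=\rho+\sigma\eta\nabla\!\cdot(\rho\nabla S)+O(\eta^2),
$$

both in $\mathcal S$. The expression under the limit in Eq. (7) equals $\exp\{i(S_F[|w(1)|^2]-S)/\eta\}\,w(1)$. Together with Eq. (6), this proves Eq. (7).

The maps sending every closed $\Gamma$-invariant subset of $\mathcal S$ into itself are stable under composition and pointwise limits. Thus Eq. (7) and polarization show that *$K_F\psi$ belongs to the closure of $\Gamma\psi$ in $\mathcal S$, for every $F\in\mathcal A$.*

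We need two families of elements of $\mathcal A$. For the first, repeated multiplication of $Q$ by $Q$ gives, by Eq. (6), the gradients

$$
S_k=(-2\rho)^k\Delta^k\rho+\text{terms with derivatives of order}<2k,\qquad k\ge1. \tag{8}
$$

For the second, define $h_k$ by $1/\det(1-sM)=\sum_ks^kh_k(M)$, and write $\nabla^2$ for the Hessian matrix. Then

$$
\int\rho^2h_k(\nabla^2S_F)\,dx\in\mathcal A\qquad\text{for all }F\in\mathcal A,\ k\ge0. \tag{9}
$$

To see this, solve $\partial_sF_s=-\frac12F_s*F_s$ with $F_0=F$ as a formal power series with coefficients in $\mathcal A$. Define the formal series $\rho_s$, starting at $\rho$, by

$$
\partial_s\rho_s=-\nabla\!\cdot(\rho_s\nabla\vartheta_s),\qquad \vartheta_s=S_{F_s}[\rho_s].
$$

By Eq. (6), the terms containing $L_{F_s}$ cancel in $\partial_s\vartheta_s$, leaving $\partial_s\vartheta_s=-\frac12|\nabla\vartheta_s|^2$. These equations describe free transport along the lines $x+s\nabla S_F(x)$. Therefore, as formal series,

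$$
2Q[\rho_s]=\int\frac{\rho^2\,dx}{\det(1+s\nabla^2S_F)}.
$$

On the other hand, any series $B_s$ with coefficients in $\mathcal A$ satisfies $\frac{d}{ds}B_s[\rho_s]=(\partial_sB_s+F_s*B_s)[\rho_s]$. So all derivatives of $Q[\rho_s]$ at $s=0$ belong to $\mathcal A$, which is Eq. (9).

## 3. Perturbations of the ground state

From now on, in case (c) we replace $G$ by the trivial group. Consider the one-parameter families of maps

$$
\Phi^{-1}K_{\theta Q}\Phi\quad(\Phi\in\Gamma),\qquad\text{and in case (c) also}\qquad e^{itH}e^{-i\theta v}e^{-itH}. \tag{10}
$$

Apply them to $\varphi_0$, and let $\mathcal T$ be the closed real span in $\mathcal S$ of the derivatives at $\theta=0$. We show that

$$
\mathcal T=\{w\in\mathcal S:\ w\text{ symmetric},\ \operatorname{Re}\langle\varphi_0|w\rangle=0\}. \tag{11}
$$

The space $\mathcal T$ is invariant under $e^{itH}$. Averaging in $t$ against $\cos\lambda t$ and $\sin\lambda t$ shows that it contains its projections onto the eigenspaces of $H$, and that these projections are complex subspaces for $\lambda>0$. It contains $-i\varphi_0^3$, and hence $i\varphi_0$. If Eq. (11) fails, there is therefore a symmetric eigenfunction $\chi\ne0$, of energy $\lambda>0$, that is orthogonal to $\mathcal T$.

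In case (b), this contradicts Eq. (3). In case (c), it is impossible because $\mathcal T$ contains every $-iv\varphi_0$. Case (a) needs a further argument, since commensurate trap frequencies $\omega_j$ produce degenerate levels.

The first family in Eq. (10) is the Hamiltonian flow of $Q(\Phi\psi)$. Thus the differential of $Q(\Phi\psi)$ at $\varphi_0$ vanishes along $\chi$ and $i\chi$. Put $Q_t(\psi)=Q(e^{-itH}\psi)$ and $Y_t=-iN_t$. We take for $\Phi$ the composition of the flows of $Y_t$ and $Y_\tau$, and differentiate in both flow parameters. This gives

$$
\partial\left(d^2Q[Y_t,Y_\tau]-d^2Q_t[Y_0,Y_\tau]\right)=0, \tag{12}
$$

where $\partial$ is the derivative at $\varphi_0$ with $\partial\psi=\chi$ and $\partial\bar\psi=0$. We have $d^2Q[Y_t,Y_\tau]=-I_1-I_2+2I_3+2I_4$, with

$$
I_1=\int\bar\psi^2N_tN_\tau\,dx,\qquad I_3=\int|\psi|^2N_t\bar N_\tau\,dx,\qquad I_2=\bar I_1,\qquad I_4=\bar I_3.
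$$

The second term in Eq. (12) is the same expression, taken at the state $e^{-itH}\psi$ and the times $(-t,\tau-t)$. So Eq. (12) contains eight terms.

Put $\zeta_t=e^{itH}\varphi_0^3$ and $\kappa_t=e^{itH}(\varphi_0^2\chi)$, and define

$$
A(t,\tau)=\int\chi\varphi_0\zeta_t\zeta_\tau\,dx,\qquad B(t,\tau)=\int\varphi_0^2\kappa_t\zeta_\tau\,dx.
$$

At $\varphi_0$ we have $N_t=\zeta_t$, $\partial N_t=2e^{-i\lambda t}\kappa_t$ and $\partial\bar N_t=e^{-i\lambda t}\kappa_{-t}$. Hence

$$
\begin{aligned}
\partial I_1&=2e^{-i\lambda t}B(t,\tau)+2e^{-i\lambda\tau}B(\tau,t),\\
\partial I_2&=2A(-t,-\tau)+e^{-i\lambda t}B(-t,-\tau)+e^{-i\lambda\tau}B(-\tau,-t),\\
\partial I_3&=A(t,-\tau)+2e^{-i\lambda t}B(t,-\tau)+e^{-i\lambda\tau}B(-\tau,t).
\end{aligned} \tag{13}
$$

To evaluate these integrals, we use the generating function of the even Hermite functions,

$$
\Xi_s(x)=\prod_{j=1}^3(1+s_j)^{-1/2}\exp\left(-\frac{1-s_j}{1+s_j}\,\frac{\omega_jx_j^2}{2}\right).
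$$

The operator $e^{itH}$ multiplies $s_j$ by $e^{2i\omega_jt}$, and $\varphi_0^3$ corresponds to $s_j=-1/2$. The overlap $P(s)=\int\chi\,\Xi_s\,dx$ is a polynomial whose monomials $\prod s_j^{n_j}$ satisfy $\sum2\omega_jn_j=\lambda$. With $u_j=e^{2i\omega_jt}$ and $v_j=e^{2i\omega_j\tau}$, multiplication of the Gaussians yields

$$
A=\text{const}\cdot\frac{P(s)}{\sqrt{D(t,\tau)}},\qquad D=\prod_{j=1}^3(4-u_j-v_j),\qquad s_j=\frac{u_jv_j-4}{2(4-u_j-v_j)}, \tag{14}
$$

with a nonzero constant. The function $\kappa_t$ is $\zeta_t$ times a polynomial in $x$ whose coefficients are meromorphic in $t$. So $B\sqrt D$ is also meromorphic on $\mathbb C^2$.

Consequently, the eight terms of Eq. (12) are meromorphic functions divided by the square roots of the eight functions $D(\pm t,\pm\tau)$ and $D(\pm t,\pm(\tau-t))$. For imaginary $t$ and $\tau$, each factor of these functions vanishes on a connected analytic curve $e^{\alpha}+e^{\alpha'}=4$, where $\alpha,\alpha'$ are independent real linear forms. The asymptotes of the curve determine the forms, so the curves of different factors meet only at isolated points.

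One of the three trap frequencies has odd multiplicity. At a generic point of its curve, the corresponding function $D$ vanishes to odd order, while the other seven do not vanish. Hence no ratio of two of the eight functions is the square of a meromorphic function. By the standard property of multiquadratic field extensions, their square roots are then linearly independent over the meromorphic functions. So *each of the eight terms vanishes separately.*

Put $c=e^{i\lambda t}$, $c'=e^{i\lambda\tau}$ and $\tilde B=B(\tau,t)$. Changing the signs of the times where needed, we get from Eqs. (13)

$$
B/c+\tilde B/c'=0,\qquad 2A+cB+c'\tilde B=0,\qquad A+2B/c+c'\tilde B=0.
$$

Elimination gives $(c^2+c'^2-4)B=0$. Thus $B=0$ and $A=0$ for real times. By analytic continuation and the homogeneity of $P$, this polynomial vanishes at all points $\left(e^{2i\omega_jt_0}s_j(t,\tau)\right)_j$ with complex $t_0,t,\tau$.

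Take $t=iR$ and $\tau=2iR$, with $R\to\infty$. The logarithmic derivatives of the $j$th coordinate with respect to $(t_0,t,\tau)$ are $2i\omega_j(1,\ u_j/4,\ u_j^2/4)$, each up to a factor $1+o(1)$, where $u_j=e^{-2\omega_jR}$. Keep one row for each distinct frequency, and the same number of leading columns. One term dominates the resulting Vandermonde-type determinant, so it is nonzero for large $R$.

Therefore $P$ vanishes on an open subset, and hence on all, of the subspace where equal frequencies have equal $s_j$. On this subspace, the Taylor coefficients of $\Xi_s$ are the products of the radial eigenfunctions of the equal-frequency blocks. These form a basis of the symmetric functions. So $\chi=0$, and Eq. (11) is proved.

We can also now check the genericity asserted in (b). For each $n$, consider the set of $W$ for which the $n$th level of the full operator is simple and $\gamma_n\ne0$. This set is open. Simplicity is dense by the usual argument [16]: a degenerate level is split by a perturbation proportional to the product of two of its orthogonal real eigenfunctions.

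Suppose that $\gamma_n$ vanishes on an open set of potentials where the level $\lambda_n$ is simple. First-order perturbation theory then gives $3\varphi_0a+\chi_nb=0$, where $a,b\in\mathcal S$ solve $Ha=\varphi_0^2\chi_n$ and $(H-\lambda_n)b=\varphi_0^3$. The vector field

$$
Z=3(\varphi_0\nabla a-a\nabla\varphi_0)-(\chi_n\nabla b-b\nabla\chi_n)=-2\chi_n\varphi_0\nabla(b/\varphi_0)
$$

decays rapidly and has divergence $-4\varphi_0^3\chi_n$. By the second expression, $Z\operatorname{sgn}\chi_n$ is locally Lipschitz, with divergence $-4\varphi_0^3|\chi_n|$. But the integral of this divergence must vanish, which is a contradiction.

Each set is thus open and dense, and Baire's theorem applies. For $W$ in the intersection, every eigenfunction is even or odd under any symmetry of the trap, and $\gamma_n\ne0$ forces it to be even. So the symmetry group is trivial.

## 4. Self-imprinting of arbitrary phases

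Let $\mathcal O$ be the set of states obtained from $\varphi_0$ by finitely many flights and kicks $K_F$ with $F\in\mathcal A$. In case (c), trap kicks of total area less than $\beta$ are also allowed. Let $\overline{\mathcal O}$ be the closure of this set in $L^2$. We show that

$$
e^{-i\Theta}\psi\in\overline{\mathcal O}\qquad\text{for all }\psi\in\mathcal O\text{ and all real continuous symmetric }\Theta. \tag{15}
$$

The identity component of $G$ is trivial, $SO(2)$ or $SO(3)$. We exclude a symmetric null set consisting of the origin and finitely many lines and planes. Near any other point, symmetric functions are arbitrary functions of $x$, of $(r_\perp,x_3)$, or of $r=|x|$, respectively.

Let $\mu_1<\mu_2<\dots$ be the distinct eigenvalues of $M=\nabla^2\rho$. A point that has not been excluded is called *regular* if:

- $\rho>0$ and there are three distinct eigenvalues, or, in the spherical case, two, namely $\rho''$ and the double eigenvalue $\rho'/r$;
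- $\nabla\mu_j\ne0$ for all $j$;
- $e_j\cdot\nabla\mu_j\neq0$ for some simple eigenvalue with unit eigenvector $e_j$.

Regularity is an open condition. At a given point, it holds for almost all values of the derivatives of $\rho>0$ up to third order that the symmetry allows. Indeed, $e_j\cdot\nabla\mu_j$ is the third derivative of $\rho$ along $e_j$, and in the axial case the eigenvalues are $r_\perp^{-1}\partial_{r_\perp}\rho$ and those of an arbitrary $2\times2$ Hessian.

**Available phases.** Let $\Omega$ be a compact set of regular points. Let $\mathcal P$ be the closure of the linear space $\{S_F[\rho]:F\in\mathcal A\}$ under convergence in measure on $\Omega$. The gradient of $\int\rho^2/\det(z-M)\,dx$ is

$$
S(z)=\frac{2\rho}{\det(z-M)}+\sum_{a,b}\partial_a\partial_b\,\frac{\rho^2\,[(z-M)^{-1}]_{ab}}{\det(z-M)}. \tag{16}
$$

This function is rational in $z$. By Eq. (9) with $F=Q$, its Laurent coefficients at infinity are gradients of elements of $\mathcal A$.

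At a regular point its poles $z=\mu_j$ have order at most four. This is immediate for a simple eigenvalue. For the double one, the triple pole under the derivatives is multiplied by $\delta_{ab}-x_ax_b/r^2$. The divergence of this tensor times a radial function contains no derivative of that function, so the bound holds again.

Denote by $b_j(x)$ the coefficient of $(z-\mu_j)^{-4}$. For a simple eigenvalue,

$$
b_j=\frac{6\rho^2(e_j\cdot\nabla\mu_j)^2}{\prod_{i\ne j}(\mu_j-\mu_i)}, \tag{17}
$$

where the product is taken with multiplicities. Hence $\sum_jb_j^2>0$ on $\Omega$.

Define differential polynomials in $\rho$ by $X_0=-\nabla\cdot(\rho\nabla\rho)$ and by

$$
\int X_kS\,dx=\int\rho^2h_3(\nabla^2S_k,\nabla^2S_5,\nabla^2S)\,dx\quad\text{for all }S,\qquad k=1,\dots,4.
$$

Here $h_3(M)=\frac16[(\operatorname{tr}M)^3+3\operatorname{tr}M\operatorname{tr}M^2+2\operatorname{tr}M^3]$ has been polarized. By Eq. (5) and the polarization of Eq. (9), each map $F\mapsto\int X_kS_F\,dx$ preserves $\mathcal A$. On gradients it acts as

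$$
\Lambda_kS=dS[X_k]+(dX_k)^*S, \tag{18}
$$

where $d$ denotes linearization in $\rho$. By Eq. (8), the operator $(dX_k)^*$ has order 2 for $k=0$ and order 14 otherwise. Replacing $\nabla$ by $\xi$, and putting $\nu=\xi/|\xi|$, we find the principal symbols

$$
q_0=-\rho|\xi|^2,\qquad q_k=-\tfrac{32}{3}(\rho|\xi|^2)^7J_k,\qquad J_k=\Delta S_k+2\,\nu\cdot(\nabla^2S_k)\nu. \tag{19}
$$

Now apply the operators $\Lambda_k$ repeatedly to Eq. (16). The variations $X_k$ are symmetric, and the partial fraction decomposition is smooth in $x$ and under symmetric variations of $\rho$. So the first term of Eq. (18) raises the order of a pole by at most one. The second raises it by at most the order of the operator, with the top coefficient determined by the principal symbol at $\xi=\nabla\mu_j$.

After $n_k$ applications of each $\Lambda_k$, the poles have order at most $n=4+2n_0+14(n_1+\dots+n_4)$. The coefficient of $(z-\mu_j)^{-n}$ is

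$$
b_{jn}=\frac{(n-1)!}{3!}\,b_j\prod_{k=0}^4q_k(x,\nabla\mu_j)^{n_k}. \tag{20}
$$

Let $b_{jm}$ be the coefficient of $(z-\mu_j)^{-m}$ in this rational function. Multiplying the function by a real polynomial $y(z)$ and integrating over a large circle gives a finite combination of its Laurent coefficients. Therefore

$$
\sum_j\sum_{m=1}^nb_{jm}\,\frac{y^{(m-1)}(\mu_j)}{(m-1)!}\in\mathcal P. \tag{21}
$$

By the Weierstrass theorem, this remains true for every smooth $y$.

The lower derivatives can be removed by a device of Lusin type, as in Ref. [17]. Given a continuous function $h$, cut the range of the eigenvalues into intervals of length $\ell$. On the interval centered at $c$, put $y(\mu)=h(c)(\mu-c)^{n-1}$, and join the pieces smoothly near the endpoints. The level sets of $\mu_j$ in $\Omega$ are null, so the joints affect a set of arbitrarily small measure. Elsewhere, the derivatives of $y$ of order below $n-1$ are $O(\ell)$. Letting $\ell\to0$, we get $\sum_jb_{jn}h(\mu_j)\in\mathcal P$.

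Using Eq. (20) and the Weierstrass theorem again, we conclude that

$$
\sum_jb_j(x)\,h(\Psi_j(x))\in\mathcal P\quad\text{for all }h\in C(\mathbb R^6),\qquad\Psi_j=\big(\mu_j,\,q_0(x,\nabla\mu_j),\dots,q_4(x,\nabla\mu_j)\big). \tag{22}
$$

**General position.** It remains to make the maps $\Psi_j$ distinguish points. We use a multijet transversality argument [18].

Given $\psi\in\mathcal O$, insert a finite product of the maps (10) before the sequence that produces it. This gives smooth families $\psi_\theta\in\mathcal O$ through $\psi$, with $\theta$ near zero in some $\mathbb R^m$. The sequence is a smooth, norm-preserving map of the symmetric Schwartz functions, with a smooth inverse. By Eq. (11), the velocities of these families are therefore dense among the symmetric $w\in\mathcal S$ with $\operatorname{Re}\langle\psi|w\rangle=0$.

Let $x$ and $y$ be nonexcluded points on different $G$-orbits, at which $\psi\ne0$. Near these orbits, $\delta\rho=2\operatorname{Re}(\bar\psi w)$ can be any smooth symmetric function, since the constraint on $w$ can be restored elsewhere. A dense subspace has the same image under a continuous linear map to a finite-dimensional space. So for a suitable family, the map from $\theta$ to the symmetric 10-jets of $\rho_\theta$ at $x$ and $y$ is a submersion near zero. By compactness, one family serves for a compact set of such pairs, or of single points.

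Fubini's theorem gives a first consequence. On a compact set of nonexcluded points where $\psi\neq0$, almost every point is regular for almost every small $\theta$.

For a second consequence, suppose that the compact set $\Omega$ consists of regular points of $\psi$, and fix $\ell>0$. We claim that, for almost every small $\theta$ and almost every $x\in\Omega$,

$$
\Psi_j(x)\ne\Psi_i(y)\qquad\text{for all }i,j\text{ and all }y\in\Omega\text{ with }\operatorname{dist}(y,Gx)\ge\ell. \tag{23}
$$

Fix $x$, $i$ and $j$. Since $q_0\ne0$, equality in Eq. (23) would force the four quantities $J_1,\dots,J_4$ to agree at $x$ and $y$. For $l=1,\dots,4$, consider the variation $\delta\rho(x')=(|x'|^2-|x|^2)^{2l+2}$ near $Gx$, with $\delta\rho=0$ near $Gy$. At $x$ it changes neither $\nu$, which depends on derivatives of order at most three, nor $J_k$ for $k<l$. By Eq. (8),

$$
\delta J_l=(2l+2)!\,(-2\rho)^l\,|2x|^{2l}\left(|2x|^2+2(2x\cdot\nu)^2\right)\ne0.
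$$

So the four differences $J_k(x)-J_k(y)$ have independent differentials in $\theta$. Their common zeros form a submanifold of codimension four in the $(3+m)$-dimensional space of $(y,\theta)$. Its projection onto the $\theta$-space is null. Fubini's theorem now gives Eq. (23).

**The phase $\Theta$.** Fix $\eta>0$. By the first consequence, after an arbitrarily small perturbation of $\psi$ within $\mathcal O$, there is a compact symmetric set $\Omega$ of regular points carrying more than $1-\eta$ of the mass. On it, define the continuous symmetric functions

$$
a_j=\frac{\Theta\,b_j}{\sum_ib_i^2},\qquad\text{so that}\qquad\sum_jb_ja_j=\Theta.
$$

Take $b_*>\max_\Omega\sum_j|b_j|$. Choose $\ell$ so small that, for $x,y\in\Omega$ with $\operatorname{dist}(y,Gx)\le\ell$, we have $\mu_i(y)\ne\mu_j(x)$ for $i\ne j$, and $|a_j(x)-a_j(y)|<\eta/b_*$.

All these properties survive a second, sufficiently small perturbation, which we choose so that Eq. (23) holds. We then shrink $\Omega$ slightly to a compact set on which Eq. (23) holds at every point. On this set,

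$$
\Psi_j(x)=\Psi_i(y)\quad\Longrightarrow\quad|a_j(x)-a_i(y)|<\eta/b_*.
$$

By compactness, the same inequality holds whenever $\Psi_j(x)$ and $\Psi_i(y)$ are sufficiently close. A partition of unity in $\mathbb R^6$ thus gives a continuous $h$ with $|h(\Psi_j)-a_j|\le\eta/b_*$ for all $j$.

By Eq. (22), some $S_F$ with $F\in\mathcal A$ differs from $\Theta$ by less than $2\eta$ outside a set of mass $2\eta$. Applying $K_F$ to the perturbed state and letting $\eta\to0$ proves Eq. (15).

## 5. Generation of coherent modes

By Eq. (15) and continuity, $\overline{\mathcal O}$ is invariant under all symmetric phase multiplications, as well as under flights. That control of phases leads to control of states was shown by Beauchard and Pozzoli [8], using transport. Here an adiabatic argument is convenient, because it automatically respects the symmetry.

Let $f_+$ be a smooth, positive, symmetric, normalized function that is proportional to $\varphi_0$ outside a compact set. Then $W=-Hf_+/f_+$ is symmetric and belongs to $C_c^\infty$. Being positive, $f_+$ is the ground state of $H+W$. By the Trotter formula, $\overline{\mathcal O}$ is invariant under $e^{-it(H+sW)}$, and hence under the propagator of $H+(t/T)W$ for $0\le t\le T$.

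The lowest level of $H+sW$ is simple and isolated for $0\le s\le1$. By the adiabatic theorem [19], this propagator takes $\varphi_0$ to $f_+$, up to a constant phase and an error that vanishes as $T\to\infty$. Thus $\overline{\mathcal O}$ contains all the functions $e^{-i\Theta}f_+$, and so it contains every normalized symmetric state. The potential $W$ is only an auxiliary object and is never applied to the atoms.

By Sec. 2, the kicks $K_F$ in a sequence can be replaced, one after another, by elementary operations. These are in turn reproduced by Eq. (1) with $|g|\le\delta$, in a time $O(1/\delta)$. This proves the main result for $g_0=0$.

For $g_0>0$, take the ramp $g=g_0-\kappa t$. Write $\varphi=\varphi_g$, let $\mu$ be its chemical potential, and put

$$
L_-=H+g\varphi^2-\mu,\qquad L_+=L_-+2g\varphi^2.
$$

The operator $L_-$ is nonnegative, with kernel spanned by $\varphi$. So $L_+$ is positive definite on the orthogonal complement of $\varphi$. By the implicit function theorem, $\varphi$ is smooth in $g$, and its derivative satisfies $L_+\varphi'=-\varphi^3+\mu'\varphi$ and $\langle\varphi|\varphi'\rangle=0$.

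The energy of $\psi$ in excess of the instantaneous ground-state energy is exactly

$$
\mathcal E=\langle\psi|L_-\psi\rangle+\frac g2\int(|\psi|^2-\varphi^2)^2dx. \tag{24}
$$

Write $\psi=e^{i\alpha}(\varphi+a+ib)$, with $a,b$ real and $e^{-i\alpha}\langle\varphi|\psi\rangle\ge0$. The spectral gap of $L_-$ and the normalization give $\|a+ib\|_\Sigma^2\le C\mathcal E$ and $\langle\varphi|a\rangle=O(\mathcal E)$, uniformly for $0\le g\le g_0$.

Introduce the bounded quantity $R=\operatorname{Im}\left(\langle\psi|\varphi\rangle\langle\varphi'|\psi\rangle\right)$. As long as $\mathcal E\le1$, Eq. (1) yields

$$
\dot{\mathcal E}=-\kappa\,[Q(\psi)-Q(\varphi)]=-2\kappa\langle\varphi^3|a\rangle+O(\kappa\mathcal E),
$$

$$
\dot R=-\langle\varphi'|L_+a\rangle+O(\mathcal E+\kappa)=\langle\varphi^3|a\rangle+O(\mathcal E+\kappa).
$$

Hence $\frac{d}{dt}(\mathcal E+2\kappa R)=O(\kappa\mathcal E+\kappa^2)$. Since $\mathcal E(0)=0$, Gronwall's inequality gives $\mathcal E=O(\kappa)$ throughout the ramp, for small $\kappa$.

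The ramp therefore ends within $O(\sqrt\kappa)$ of $\varphi_0$ in $\Sigma$, up to a constant phase. We first fix the modulation stage designed for $\varphi_0$, and then take $\kappa$ small. Continuous dependence on the initial state completes the proof. The coupling can finally be reset to $g_0$, so the target may be a coherent mode of the original, arbitrarily strongly interacting system.

The order $1/\delta$ of the duration cannot be improved. For $g_0=0$ and $V=0$, Eq. (4) gives $\|\psi(t)-\varphi_0\|\le C\delta t$ as long as $\delta t$ is small.

The result goes beyond the two-mode theory [1-3] in the following respects:

- All modes are retained, including the degenerate and equidistant levels of a harmonic trap.
- The target can be any state allowed by symmetry, whether or not it is a coherent mode.
- In harmonic and generic traps, no trap modulation is needed and the supremum of the population is found exactly.
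- Vortex modes can be generated in a generic static trap, which confirms the suggestion of Ref. [2].

There are also limitations. The scattering length must be tunable through zero. The pulse sequences are not monochromatic, and no estimate is given for the dependence of their duration on $f$ and $\varepsilon$. Convergence is in $L^2$, which controls populations but not the energy carried by the small residual fraction. Finally, it is left open whether statement (a) extends to every anharmonic trap that violates the conditions in (b).

In conclusion, one weak, spatially uniform function $g(t)$ suffices to generate arbitrary nonground-state condensates in harmonic and generic traps. The symmetry of the trap is the only selection rule.
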